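\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\adv}{adv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\nout}{n_{\mathrm{out}}}

\title{Nearly Optimal List Sizes for List-Decoding\\ from Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long a list must a decoder output if a code of positive rate is to come within $\eps$ of the largest tolerable fractions of insertions and deletions? We answer this question up to a logarithmic factor, for every alphabet and every mixture of errors that includes insertions.

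Guruswami, Haeupler and Shahrasbi found the region $F_q$ of error fractions from which $q$-ary codes of positive rate can be list-decoded. Their lists grow with the block length, and even for their inner codes, which have rate zero, the bound on the list size is $O_q(\eps^{-2})$. We construct efficient codes of positive rate that handle all of $(1-\eps)F_q$ with lists of size $O_q(\eps^{-1}\log\eps^{-1})$. We also prove that lists of size $\Omega(\eps^{-1})$ are necessary near every boundary point with a positive fraction of insertions. The exponent is thus $1$, whereas for substitution errors it is $2$.

In one case our bounds meet exactly: the largest fraction of insertions that binary codes of positive rate can approach with lists of size two is $1/2$.

The main step is a martingale inequality for words that oscillate at two scales. It shows that any $T$ such words have total advantage $O_q(\log T)$ against any received string.
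\end{abstract}

\tableofcontents

\section{Introduction}

List-decoding lets a code withstand more errors, and the price is the length of the list. For substitution errors this trade-off is classical. A code of positive rate can come within $\eps$ of the largest possible error fraction with lists of size $\Theta(\eps^{-2})$, and no shorter lists suffice \cite{Bli86,GV10}.

This paper studies the same trade-off for insertions and deletions. Call a code $C\subseteq[q]^n$ \emph{$(\gamma,\delta,L)$-list-decodable} if every string can be obtained from at most $L$ codewords by at most $\gamma n$ insertions and at most $\delta n$ deletions. A family of codes with $n\to\infty$ has \emph{positive rate} if $|C|\ge 2^{\Omega(n)}$.

Guruswami, Haeupler and Shahrasbi \cite{GHS} determined which pairs $(\gamma,\delta)$ are feasible when long lists are allowed. Let $\gamma_q$ be the piecewise linear function on $[0,1-1/q]$ with corners
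\[
\gamma_q\Big(1-\frac sq\Big)=\frac{s(s-1)}{q},\qquad s=1,\dots,q.
\]
The feasible region is $F_q=\{(\gamma,\delta):0\le\gamma<\gamma_q(\delta)\}$. We determine, up to a logarithmic factor, how fast the list size must grow as $(\gamma,\delta)$ approaches a point $(\gamma_q(\delta^*),\delta^*)$ with $\gamma_q(\delta^*)>0$.

\subsection{Prior Results and Related Works}

\noindent\textbf{Unique Decoding.}
For $L=1$ only the sum $\gamma+\delta$ matters \cite{Lev66}. Bukh, Guruswami and H\aa stad \cite{BGH} constructed codes of positive rate whenever $\gamma+\delta<1-2/(q+\sqrt q)$. Guruswami, He and Li \cite{GHL} proved that the trivial limit $1-1/q$ cannot be approached.

\smallskip
\noindent\textbf{List decoding.}
For deletions alone, Guruswami and Wang \cite{GW17} showed that the limit $1-1/q$ can be approached. Random codes do so with lists of size $O(\eps^{-2})$ \cite{HSS}. For insertions, Johnson-type bounds \cite{WZ18,HY20,Yang26} convert minimum distance into list-decodability, and they give binary codes for $\gamma\le0.707$.

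The codes of \cite{GHS} reach all of $(1-\eps)F_q$. Their list size grows, very slowly, with $n$. The inner codes consist of the periodic words of Bukh and Ma \cite{BM14}, and for these $O(\log n)$ words the list size is shown in \cite{GHS} to be $O(q^5/\eps^2)$.

Haeupler and Shahrasbi \cite{HS22} bounded the rate inside $F_q$. Recently Con, Doron and Ribeiro \cite{CDR} found the exact list-decoding capacity for binary insertions. At $\gamma=1-\eps$ this capacity is $\Theta(\eps^2)$, and their theorem gives lists of size $O(\eps^{-2})$. They also report subsequent rate bounds for fixed list size by Kiah, Wei and Zeng.

We are not aware of an earlier construction of positive rate that comes within $\eps$ of the limit for insertions with lists of size $o(\eps^{-2})$.

\subsection{Our Results}

Our main result is a single family of codes that covers the whole region with lists of nearly linear size in $1/\eps$.

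\begin{theorem}\label{thm:main}
For every $q\ge2$ and $\eps\in(0,1)$ there is a family of $q$-ary codes of positive rate that is $(\gamma,\delta,L)$-list-decodable for all $(\gamma,\delta)\in(1-\eps)F_q$, where
\[
L=O_q\Big(\frac1\eps\log\frac2\eps\Big).
\]
The codes can be encoded and list-decoded in polynomial time.
\end{theorem}

The next theorem applies to all codes, whether efficient or not.

\begin{theorem}\label{thm:lower}
Let $q\ge2$, $L\ge1$ and $0\le\delta<1-1/q$. If a family of $q$-ary codes of positive rate is $(\gamma,\delta,L)$-list-decodable, then
\[
\gamma\le\frac{\lceil L/2\rceil}{\lceil L/2\rceil+1}\,\gamma_q(\delta).
\]
In particular, if $\gamma^*=\gamma_q(\delta^*)>0$, then list-decoding from $(1-\eps)(\gamma^*,\delta^*)$ at positive rate requires $L\ge \frac{2\gamma^*}{3q\eps}-3$.
\end{theorem}

The two methods give an exact threshold for the smallest list size beyond unique decoding.

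\begin{theorem}\label{thm:two}
Binary $(\gamma,0,2)$-list-decodable codes of positive rate exist for every $\gamma<1/2$, and for no $\gamma>1/2$.
\end{theorem}

These results fall short of a full description of the trade-off. A factor $\log(1/\eps)$ separates Theorems~\ref{thm:main} and~\ref{thm:lower}. We prove no lower bound at the one boundary point with $\gamma^*=0$, and we do not determine the threshold for $L=1$. The rate in Theorem~\ref{thm:main} is a very small constant, which we have not tried to optimize.

\subsection{Our Techniques}

For $i=1,\dots,q-1$ put
\begin{equation}\label{eq:prices}
\beta_i=\frac1{2i+1},\qquad z_i=\frac{i(i+1)}{q(2i+1)}.
\end{equation}
As in \cite{GHS}, the $i$th edge of $F_q$ corresponds to the \emph{advantage} $\LCS(x,v)-z_i|x|-\beta_i|v|$ of a codeword $x$ against a received string $v$. Here $\LCS$ is the length of a longest common subsequence. Every codeword on the list has advantage $\Omega_q(\eps n)$ for some $i$. It is therefore enough to show that any $T$ codewords have total advantage $O_q(n\log T)$.

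\subsubsection{Concatenating Without Enlarging the List}

A bound on the \emph{sum} of the advantages adds up over the windows of $v$. We choose an outer code in which distinct codewords have only short common subsequences. In almost every window of $v$, the $T$ codewords then use $T$ different inner words. The inner bound passes to the concatenated code with no real loss, whatever the list size of the outer decoder. Discarding the places where two codewords use the same inner word is an idea from \cite{BGH}.

\subsubsection{The Lower Bound}

Given $s\ell+1$ words over $s$ letters, build a supersequence by always writing the letter that the most words need next. This is the majority-merge rule \cite{JL95}. Each step advances at least $\ell+1$ words, which is slightly more than a $1/s$ fraction of them. The gain may go to only a few of the words. We use the positive rate to find codewords with equal local statistics, in the spirit of \cite{GHL}, and show that such codewords can share the gain equally.

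\subsection{Analyzing the List-Decoding Properties of Two-Scale Words}\label{sec:words}

Let $a>0$ be small, with $1/a$ an integer. For $c\in[q]$ let $p^c$ be the distribution on $[q]$ given by $p^c_k=(1-a)/q+a\cdot\mathbf 1[k=c]$. Let $K\ge1$, let $R$ be a multiple of $q/a$, and put
\[
W=R^{4K},\qquad P_l=R^{4K-2l+1}\quad(l=1,\dots,2K).
\]
For a \emph{label} $j\in[K]$ write $j'=2K+1-j$, and define
\begin{equation}\label{eq:words}
u_{j,c}=1^{p^c_1P_{j'}}\,2^{p^c_2P_{j'}}\cdots q^{p^c_qP_{j'}},\qquad
X_{j,c}=(u_{j,c})^{P_j/(qP_{j'})},\qquad
A_j=(X_{j,1}\cdots X_{j,q})^\infty .
\end{equation}
The word $A_j$ runs through $q$ \emph{phases} with coarse period $P_j$. Within phase $c$ it cycles through the alphabet with fine period $P_{j'}$ and slightly favors the letter $c$. These words are a variant of the ``dirty'' words of \cite{BGH}, with a small bias in place of a large one.

\begin{theorem}\label{thm:inner}
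For every $q\ge2$ there are constants $a,C_0>0$ such that the following holds for all $K$ and $R$ as above. Let $i\in[q-1]$, $y\in[q]^W$ and $J\subseteq[K]$. For each $j\in J$ let $x_j$ be a substring of $A_j$. Then
\[
\sum_{j\in J}\big(\LCS(x_j,y)-z_i|x_j|-\beta_iW\big)\le\Big(C_0\ln(1+|J|)+\frac{10q^2|J|}{R}\Big)W .
\]
\end{theorem}

Following \cite{GHS}, we consider the martingale of letter frequencies in smaller and smaller blocks of $y$. If its increment at the scale of some word has size $\sigma$, that word gains $O(\sigma)$. The squared increments sum to at most $1$, so $T$ words gain $O(\sqrt T)$ in total. This gives lists of size $O(\eps^{-2})$.

Our improvement is that an increment which helps one word hurts many others. We show that $A_j$ \emph{loses} an amount proportional to all the variance that $y$ accumulates between the two scales of $A_j$. The scales are nested, so an increment at a scale of the $m$th word is paid for by at least $m-1$ words. Its net effect is $O(\sigma)-\Omega((m-1)\sigma^2)=O(1/m)$, and these terms sum to $O(\log T)$.

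\section{Preliminaries}

\subsection{Insertion-Deletion Codes over Large Alphabets}

We use two known constructions. In both, the alphabet size is independent of the block length.

\begin{theorem}[\cite{HS17}]\label{thm:HS}
For every $\eta\in(0,1)$ there are an alphabet and polynomial-time encodable codes of positive rate over it, of every large length $n$, in which distinct codewords have $\LCS$ at most $\eta n$.
\end{theorem}

\begin{theorem}[\cite{HSS}]\label{thm:HSS}
For every $\delta\in(0,1)$ and $\gamma>0$ there are an alphabet and codes of positive rate over it, of every large length $n$, that can be encoded, and list-decoded from $\delta n$ deletions and $\gamma n$ insertions, in polynomial time.
\end{theorem}

\subsection{Strings, Prices, and Advantage}

A substring is contiguous and may be empty. We identify a common subsequence with its set of \emph{matches}, that is, its pairs of matched positions. Note from \eqref{eq:prices} that $\frac2{3q}\le z_i<\frac12$.

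\begin{lemma}\label{lem:edge}
Let $(\gamma,\delta)\in(1-\eps)F_q$, and let $v$ be obtained from $x\in[q]^n$ by at most $\gamma n$ insertions and $\delta n$ deletions. Then $|v|\le qn$, and for some $i\in[q-1]$,
\[
\LCS(x,v)-z_in-\beta_i|v|\ge\frac{\eps n}{2q}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $\gamma\le q-1$. The $i$th edge of $F_q$ lies on the line $\gamma+2i\delta=b_i$, where $b_i=2i-i(i+1)/q\ge1$. Hence the numbers $I$ of insertions and $D$ of deletions satisfy $I+2iD\le(1-\eps)b_in$ for some $i$. Since $\LCS(x,v)\ge n-D$ and $|v|=n-D+I$,
\[
(2i+1)\LCS(x,v)-\tfrac{i(i+1)}{q}\,n-|v|\ge b_in-I-2iD\ge\eps n .
\]
Divide by $2i+1\le2q$.
\end{proof}

\begin{definition}[Value]
For a finite or infinite string $A$, a finite string $y$ and a \emph{price} $z\ge0$, let $\val_z(A,y)$ be the maximum of $\LCS(x,y)-z|x|$ over all finite substrings $x$ of $A$.
\end{definition}

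Splitting a common subsequence shows that $\val_z(A,yy')\le\val_z(A,y)+\val_z(A,y')$. The next lemma says that the price may be spread unevenly over a period.

\begin{lemma}\label{lem:step}
Let $A=(X_1\cdots X_q)^\infty$, where $|X_k|=p_kP>0$ and $\sum_kp_k=1$. Let $R$ divide $P$, and let a string $y$ of length $RP$ be cut into blocks $y_1,\dots,y_{R^2}$ of length $P/R$. If $z\in[\frac1{3q},1]$ and $\zeta_1,\dots,\zeta_q\ge0$ satisfy $\sum_kp_k\zeta_k\le z$, then
\[
\val_z(A,y)\le\sum_{b}\max_k\val_{\zeta_k}(X_k,y_b)+\frac{5q^2}{R}|y| .
\]
\end{lemma}

\begin{proof}
Take an optimal substring $x$ and a longest common subsequence of $x$ and $y$. The value is nonnegative, so $|x|\le|y|/z\le3qRP$. Give the price $\zeta_k$ to every position in a copy of $X_k$. Any $P$ consecutive positions cost at most $zP$, so $x$ costs at most $z|x|+P$.

For each $b$, let $x_b$ be the substring of $x$ from the first to the last position matched into $y_b$. These substrings are disjoint. If $x_b$ lies within a copy of $X_k$, then its number of matches minus its cost is at most $\val_{\zeta_k}(X_k,y_b)$. Otherwise $x_b$ contains a boundary between two consecutive copies. The string $x$ contains at most $q(3qR+1)\le4q^2R$ such boundaries, and each $x_b$ has at most $P/R$ matches. The total error is thus at most $4q^2P+P\le5q^2|y|/R$.
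\end{proof}

We write $\Delta$ for the simplex of distributions on $[q]$, $\|\cdot\|$ for the Euclidean norm, and $t_+=\max(t,0)$. For a random vector $r$ we write $\Var(r)=\E\|r-\E r\|^2$.

\section{Proof of Theorem~\ref{thm:inner}: List-Decoding for Two-Scale Words}\label{sec:inner}

Fix $i$, write $\beta=\beta_i$ and $z=z_i$, and put
\[
\adv_i(j,y)=\frac{\val_z(A_j,y)}{W}-\beta .
\]
We must bound $\sum_{j\in J}\adv_i(j,y)$.

For $l=0,\dots,2K$, cut $y$ into \emph{level-$l$ blocks} of length $R^{4K-2l}$. Blocks of level $l-1$ have length $RP_l$ and blocks of level $l$ have length $P_l/R$, as Lemma~\ref{lem:step} requires. Pick a position of $y$ uniformly at random. Let $\cF_l$ be the $\sigma$-field that records the level-$l$ block containing it, and let $r_l\in\Delta$ be the vector of letter frequencies in that block. Then $(r_l)$ is a martingale. Put
\[
d_l=r_l-r_{l-1},\qquad\sigma_l^2=\E\|d_l\|^2,\qquad
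\partial_lF=\E[F\mid\cF_l]-\E[F\mid\cF_{l-1}]
\]
for any random variable $F$.

We will apply Lemma~\ref{lem:step} twice, first to price the phases and then to price the letters within a phase. The following lemma supplies the prices. Its second part is the source of the loss described in Section~\ref{sec:words}.

\begin{lemma}\label{lem:prices}
For every sufficiently small $a>0$ there are $\theta>0$, an interval $I\subseteq[z/2,2z]$ and smooth functions $f_c,g_c:\Delta\to\mathbb R$ for $c\in[q]$, such that $t_c(r,\zeta)=\zeta f_c(r)-g_c(r)$ has the following properties.
\begin{enumerate}
\item For all $r\in\Delta$, $c\in[q]$ and $\zeta\in I$ there are $\pi_1,\dots,\pi_q\ge0$ with $\sum_kp^c_k\pi_k=\zeta$ and
\[
r_k(1-\pi_k)_+\le\beta-t_c(r,\zeta)\quad\text{for all }k.
\]
\item For every random variable $r$ with values in $\Delta$ there are $\zeta_1,\dots,\zeta_q\in I$ with $\frac1q\sum_c\zeta_c\le z$ and
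\[
\E\, t_c(r,\zeta_c)\ge\theta\Var(r)\quad\text{for all }c.
\]
\end{enumerate}
\end{lemma}

We prove it in Section~\ref{sec:prices}. Fix an $a$, with $1/a$ an integer, that is small enough for every $i\in[q-1]$. Let $\mathcal G$ be the list of the $2q$ functions $f_c,g_c$. We first bound the advantage of one word.

\begin{lemma}\label{lem:single}
For every $j\in[K]$,
\[
\adv_i(j,y)\le\sigma_{j'}+\sum_{f\in\mathcal G}\E\big|\partial_jf(r_{j'-1})\big|-\theta\sum_{l=j}^{j'-1}\sigma_l^2+\frac{10q^2}{R}.
\]
\end{lemma}

\begin{proof}
In each level-$(j-1)$ block, apply part 2 of Lemma~\ref{lem:prices} to the conditional law of $r_{j'-1}$. This gives $\cF_{j-1}$-measurable prices $\zeta_c$ with average at most $z$. The variables $t_c=t_c(r_{j'-1},\zeta_c)$ satisfy
\begin{equation}\label{eq:tc}
\E[t_c\mid\cF_{j-1}]\ge\theta\Var(r_{j'-1}\mid\cF_{j-1}).
\end{equation}

\emph{The fine scale.} Fix $c$ and a level-$(j'-1)$ block $Y$. Take the prices $\pi_k$ given by part 1 for $r_{j'-1}$, $c$ and $\zeta_c$. The value at price $\pi_k$ of a run of the letter $k$ against a level-$j'$ block, divided by the length of that block, is at most
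\[
(1-\pi_k)_+\,(r_{j'})_k\le\beta-t_c+\|d_{j'}\| .
\]
Since $X_{j,c}$ is a substring of $(u_{j,c})^\infty$, Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:fine}
\frac{\val_{\zeta_c}(X_{j,c},Y)}{|Y|}\le\E\big[\beta-t_c+\|d_{j'}\|\;\big|\;Y\big]+\frac{5q^2}{R}.
\end{equation}
As $j\le j'-1$, subadditivity extends \eqref{eq:fine} to every level-$j$ block $Y$.

\emph{The coarse scale.} Apply Lemma~\ref{lem:step} to $A_j$ in each level-$(j-1)$ block, with the prices $\zeta_c$. Insert \eqref{eq:fine} and sum over the blocks to get
\[
\adv_i(j,y)\le\E\|d_{j'}\|+\E\max_c\E[-t_c\mid\cF_j]+\frac{10q^2}{R}.
\]
The price $\zeta_c\in[0,1]$ is $\cF_{j-1}$-measurable. Hence \eqref{eq:tc} gives, for every $c$,
\[
\E[-t_c\mid\cF_j]\le-\theta\Var(r_{j'-1}\mid\cF_{j-1})+\big|\partial_jf_c(r_{j'-1})\big|+\big|\partial_jg_c(r_{j'-1})\big|.
\]
Finally, $\E\Var(r_{j'-1}\mid\cF_{j-1})=\sum_{l=j}^{j'-1}\sigma_l^2$, because martingale increments are orthogonal.
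\end{proof}

Now let $J=\{j_1<\dots<j_T\}$ with $T\ge1$, and let
\[
N_l=|\{j\in J:j\le l<j'\}|
\]
be the number of words that pay for the $l$th increment. The second term in Lemma~\ref{lem:single} needs care. It allows $y$ to align nonlinear statistics of its fine structure with the phases of $A_j$, and different words look at different levels. The next lemma shows that $y$ cannot do this for many words at once.

\begin{lemma}\label{lem:martingale}
For every smooth $f:\Delta\to\mathbb R$ and every $\eta>0$ there is a constant $C=C(f,\eta)$ such that
\[
\sum_{j\in J}\E\big|\partial_jf(r_{j'-1})\big|\le C+C\sum_{j\in J}\sigma_j+\eta\sum_lN_l\sigma_l^2 .
\]
\end{lemma}

\begin{proof}
After rescaling $f$ and $\eta$, we may assume that the gradient and Hessian of $f$ have norm at most $1$. Let $s_j$ be the sign of $\partial_jf(r_{j'-1})$, and put $\xi_j=s_j-\E[s_j\mid\cF_{j-1}]$. The $\xi_j$ are martingale differences with $|\xi_j|\le2$, and
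\[
\E\big|\partial_jf(r_{j'-1})\big|=\E\big[\xi_jf(r_{j'-1})\big].
\]
By Taylor's theorem,
\[
f(r_{j'-1})=f(r_j)+\sum_{j<l<j'}\big(\langle\nabla f(r_{l-1}),d_l\rangle+\omega_l\big),\qquad|\omega_l|\le\|d_l\|^2,
\]
where $\omega_l$ does not depend on $j$. Multiply by $\xi_j$ and take expectations. The first term gives $\E[\xi_j(f(r_j)-f(r_{j-1}))]\le2\sigma_j$. The gradient terms give zero, since $\xi_j$ is $\cF_{l-1}$-measurable for $l>j$.

For each $l$, the set $\{j\in J:j<l<j'\}$ is an initial segment $\{j_1,\dots,j_{m(l)}\}$ of $J$, and $m(l)\le N_l$. Put $S_m=\xi_{j_1}+\dots+\xi_{j_m}$. Summed over $j\in J$, the remainder terms give
\[
\sum_l\E\big[\omega_lS_{m(l)}\big]
\le\eta\sum_lN_l\sigma_l^2+\sum_{m=1}^T\E\Big[(|S_m|-\eta m)_+\sum_{l>j_m}\|d_l\|^2\Big].
\]
Here $S_m$ is $\cF_{j_m}$-measurable, and $\E[\sum_{l>j_m}\|d_l\|^2\mid\cF_{j_m}]=\Var(r_{2K}\mid\cF_{j_m})\le1$. By Azuma's inequality the last sum is at most $\sum_{m\ge1}4me^{-\eta^2m/8}$, which depends only on $\eta$.
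\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Sum Lemma~\ref{lem:single} over $j\in J$, and apply Lemma~\ref{lem:martingale} with $\eta=\theta/(4q)$ to each $f\in\mathcal G$. For a constant $C$ depending only on $q$,
\[
\sum_{j\in J}\adv_i(j,y)\le C+C\sum_{m=1}^T\big(\sigma_{j_m}+\sigma_{j_m'}\big)-\frac\theta2\sum_lN_l\sigma_l^2+\frac{10q^2T}{R}.
\]
The $2T$ levels $j_m,j_m'$ are distinct, with $N_{j_m}=m$ and $N_{j_m'}=m-1$. At the level $j_1'$ we use $\sigma_{j'_1}\le1$. At each of the others we use
\[
C\sigma_l-\frac\theta2N_l\sigma_l^2\le\frac{C^2}{2\theta N_l}.
\]
The total is at most $2C+\frac{C^2}{\theta}\sum_{m\le T}\frac1m+\frac{10q^2T}{R}$, which proves the theorem.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:prices}}\label{sec:prices}

In this proof, implied constants depend on $q$ but not on $a$.

\paragraph{Step 1. Letter prices without bias.}
Let $\cU\subseteq\Delta$ be the finite set of uniform distributions on $i$ or $i+1$ letters, and let $\dist(r)$ be the distance from $r$ to $\cU$. Define the continuous function
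\[
Z(r)=\frac1q\sum_k\Big(1-\frac\beta{r_k}\Big)_+,
\]
where a term with $r_k=0$ is zero. If $s$ coordinates of $r$ exceed $\beta$, the Cauchy--Schwarz inequality gives
\[
qZ(r)\le s-\beta s^2=\frac{s(2i+1-s)}{2i+1}\le qz .
\]
Equality holds throughout exactly when $r\in\cU$. Near the point of $\cU$ with support $S$ of size $s$,
\[
q\big(z-Z(r)\big)=\beta\Big(s^2\sum_{k\notin S}r_k+\sum_{k\in S}\frac{(1-sr_k)^2}{r_k}\Big)\ge\beta\dist(r)^2 .
\]
By compactness, $z-Z(r)=\Omega(\dist(r)^2)$ on all of $\Delta$.

\paragraph{Step 2. Smoothing.}
The compact set $\mathcal K=\{r\in\Delta:|r_k-\beta|\le\beta/4\text{ for some }k\}$ is disjoint from $\cU$, because $\frac1{i+1}\ge\frac32\beta$. Choose $\tau\in(0,\beta/8]$ so small that $z-Z\ge8\tau/\beta$ on $\mathcal K$.

Let $\chi,\psi:\mathbb R\to[0,1]$ be smooth. We require $\chi=0$ below $\beta-\tau$ and $\chi=1$ above $\beta+\tau$. We require $\psi=1$ on $[\beta-\tau,\beta+\tau]$ and $\psi=0$ outside $[\beta-2\tau,\beta+2\tau]$. Define the smooth functions
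\[
w^0(x)=\frac{\chi(x)}x,\qquad\lambda^0(x)=\chi(x)\Big(1-\frac\beta x\Big)+\frac{4\tau}\beta\psi(x),
\]
both of which are zero near $x=0$. For $|t|\le\tau$ and $x\ge0$,
\begin{equation}\label{eq:major}
\lambda^0(x)+tw^0(x)\ge\Big(1-\frac{\beta-t}x\Big)_+ .
\end{equation}
To see this for $x>0$, put $u=1-(\beta-t)/x$. The left side is $\chi(x)u+4\tau\psi(x)/\beta$. If $|x-\beta|\ge\tau$, then $\chi(x)u=u_+$. Otherwise $\psi(x)=1$ and $|u|\le4\tau/\beta$.

Put $D(r)=z-\frac1q\sum_k\lambda^0(r_k)$. Then $D=z-Z$ outside $\mathcal K$, and $D\ge(z-Z)/2$ on $\mathcal K$. So $D$ is smooth and vanishes on $\cU$, and $\Omega(\dist^2)\le D\le1$. Define
\[
w_k(r)=w^0(r_k)+D(r),\qquad\lambda_k(r)=\lambda^0(r_k)+(1-a)D(r),
\]
and let $\bar w$ and $\bar\lambda$ be their averages over $k$. Then $\bar\lambda=z-aD$. Also $\bar w>0$ on $\Delta$, so $\bar w=\Theta(1)$. For $a\le1/2$ and $|t|\le\tau$, inequality \eqref{eq:major} shows that
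\begin{equation}\label{eq:pi}
\pi_k=\lambda_k+tw_k\quad\text{satisfies}\quad\pi_k\ge0\quad\text{and}\quad r_k(1-\pi_k)_+\le\beta-t .
\end{equation}

\paragraph{Step 3. Proof of part 1.}
For $c\in[q]$ put
\[
\rho_c=\frac{w_c}{\bar w}-1,\qquad e_c=\lambda_c-\bar\lambda-z\rho_c .
\]
These smooth functions do not depend on $a$, and $\sum_c\rho_c=\sum_ce_c=0$. On $\cU$ we have $w_c/\bar w=qr_c$ and $\lambda_c=qzr_c$. Hence, on all of $\Delta$,
\begin{equation}\label{eq:near}
\rho_c=qr_c-1+O(\dist),\qquad e_c=O(\dist).
\end{equation}
Put $h_c=1+a\rho_c$ and $E_c=a(e_c-D)$. For small $a$ we have $h_c\in[\frac12,2]$. By the definition of $p^c$,
\[
\sum_kp^c_kw_k=\bar wh_c,\qquad\sum_kp^c_k\lambda_k=zh_c+E_c .
\]
So the prices \eqref{eq:pi} satisfy $\sum_kp^c_k\pi_k=\zeta$ when $t$ equals
\[
t_c(r,\zeta):=\frac{\zeta-zh_c-E_c}{\bar wh_c}.
\]
This has the form $\zeta f_c-g_c$ with smooth $f_c,g_c$. Let $I=[z-\sqrt a,z+\sqrt a]$. For small $a$ we have $I\subseteq[z/2,2z]$, and $|t_c(r,\zeta)|=O(\sqrt a)\le\tau$ for $\zeta\in I$. Part 1 follows from \eqref{eq:pi}.

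\paragraph{Step 4. Proof of part 2.}
Let $\E_0$, $\Var_0$ and $\Cov_0$ refer to the law of $r$ reweighted in proportion to $1/\bar w$. Put
\[
m_c=\E_0h_c,\qquad\tilde m_c=\frac1{\E_0[1/h_c]},\qquad V_c=\Var_0(h_c).
\]
The expectation $\E\,t_c(r,\zeta)$ is affine in $\zeta$ with slope $\Theta(1)$. It vanishes at
\[
\zeta^0_c=\tilde m_c\big(z+\E_0[E_c/h_c]\big)=z\tilde m_c+\E_0E_c+\tilde m_c\Cov_0(E_c,1/h_c).
\]
The saving comes from the gap between the arithmetic and harmonic means:
\[
m_c-\tilde m_c=\frac{\tilde m_c}{m_c}\,\E_0\frac{(h_c-m_c)^2}{h_c}\ge\frac{V_c}8 .
\]
Since $\Var_0(1/h_c)\le16V_c$, the covariance term in $\zeta^0_c$ is at most
\[
8\sqrt{V_c\,\E_0E_c^2}\le\frac{zV_c}{16}+\frac{256}z\E_0E_c^2 .
\]
By \eqref{eq:near}, $E_c^2=O(a^2D)$. The $m_c$ have average $1$, and the $E_c$ have average $-aD$. Therefore, for small $a$,
\[
\frac1q\sum_c\zeta^0_c\le z-\frac z{16q}\sum_cV_c-\big(a-O(a^2)\big)\E_0D
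\le z-\Omega(a^2)\Big(\sum_c\Var_0(\rho_c)+\E_0D\Big).
\]
By \eqref{eq:near} again, the last bracket is $\Omega(\Var_0(r))$. Moreover $\Var(r)\le\E\|r-\E_0r\|^2=O(\Var_0(r))$. So there is $\theta_1>0$, depending only on $q$, such that the numbers
\[
\zeta_c=\zeta^0_c+\theta_1a^2\Var(r)
\]
have average at most $z$. They equal $z+O(a)$, so they lie in $I$ for small $a$. They satisfy $\E\,t_c(r,\zeta_c)=\Omega(a^2)\Var(r)$, which is part 2.\qed

\section{Proof of Theorem~\ref{thm:main}: Concatenated InsDel Codes}

\subsection{Construction of the Concatenated Code}

Let $1/\eta$ be an integer. Take an outer code in $[K]^{\nout}$ whose distinct codewords have $\LCS$ at most $\eta\nout$. Replace each outer symbol $j$ by the prefix of $A_j$ of length $\nin=W/\eta$, which we call an \emph{inner block with label $j$}. The block length is $n=\nin\nout$, so $W\le\eta n$.

The following lemma holds for arbitrary infinite words $A_1,\dots,A_K$.

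\begin{lemma}\label{lem:concat}
Let $z\ge0$. Suppose that $\sum_{j\in J}\val_z(A_j,y)\le bW$ for all $y\in[q]^W$ and all $J\subseteq[K]$ with $|J|\le T$. If $x_1,\dots,x_T$ encode distinct outer codewords, then for every string $v$,
\[
\sum_{t=1}^T\big(\LCS(x_t,v)-zn\big)\le b\,(|v|+W)+T^2\eta n .
\]
\end{lemma}

\begin{proof}
Fix a longest common subsequence of each $x_t$ with $v$. Pad $v$ with fewer than $W$ symbols and cut it into \emph{windows} of length $W$. We discard matches in two rounds.

First, each inner block discards its matches in the first window in which it has any. Each codeword loses at most $\nout W=\eta n$ matches. If two blocks of one codeword had matches in the same window, then this was the first window of the later block. So each window is now matched to at most one block of each codeword.

Second, for each pair of codewords form a bipartite graph on their blocks. Join two blocks if they have the same label and are matched to a common window. Disjoint edges come from different windows, and the order of these windows orders the edges consistently in both codewords. Hence a matching in this graph is a common subsequence of the two outer codewords. By K\H onig's theorem the graph has a vertex cover of at most $\eta\nout$ blocks. Discard all matches of these blocks, at most $\eta n$ per pair.

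At most $T^2\eta n$ matches were discarded in all. The blocks still matched to a given window $y$ have distinct labels. For each of them take the substring from its first to its last position matched into $y$. The number of matches in $y$, minus $z$ times the total length of these substrings, is at most $bW$. Within a codeword, the substrings for different windows are disjoint. Summing over the windows proves the lemma.
\end{proof}

\subsection{Determining Parameters and the List Size}

We fix the parameters in the following order.
\begin{enumerate}
\item Let $T=\lceil C_1\eps^{-1}\ln(2/\eps)\rceil$, for a large constant $C_1=C_1(q)$. Let $\eta=T^{-2}$.
\item Encode each message twice. Use the code of Theorem~\ref{thm:HS} with parameter $\eta$, and the code of Theorem~\ref{thm:HSS} with $\delta_{\mathrm{out}}=1-\frac\eps{8q}$ and $\gamma_{\mathrm{out}}=2qT/\eta$. Pair the two encodings symbol by symbol. The resulting outer code has positive rate and the guarantees of both theorems. Let $K$ be its alphabet size.
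\item Let $R\ge10q^2T$ be a multiple of $q/a$, and use the words \eqref{eq:words}.
\end{enumerate}
None of these parameters depends on $\nout$, and distinct labels give distinct inner blocks. So the concatenated code has positive rate and is efficiently encodable.

Fix $i$ and a string $v$ with $|v|\le qn$. By Theorem~\ref{thm:inner}, Lemma~\ref{lem:concat} applies with $z=z_i$ and $b=T\beta_i+C_0\ln(1+T)+1$. Any $T$ distinct codewords therefore satisfy
\[
\sum_{t=1}^T\big(\LCS(x_t,v)-z_in-\beta_i|v|\big)\le\big(C_0\ln(1+T)+1\big)qn+b\eta n+n=O_q(n\ln T).
\]
For large $C_1$ the right side is less than $T\eps n/(2q)$. So fewer than $T$ codewords satisfy the conclusion of Lemma~\ref{lem:edge} for this $i$. The list size is less than $qT$, as claimed.

\subsection{Decoding Procedure}

The algorithm follows the scheme of \cite{GHS} and adds a pruning step. Cut $v$ into windows as above, and put $\eps'=\eps/(8q^2)$. For each $i\in[q-1]$ do the following.
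\begin{enumerate}
\item For each window $y$, list by brute force the labels $j$ with $\adv_i(j,y)>\eps'$.
\item Write these lists one after another to obtain a string $Z_i$ over $[K]$.
\item Run the outer list-decoder on $Z_i$.
\end{enumerate}
Finally, keep those candidates from which $v$ can be obtained within the error bounds. This is checked by dynamic programming. The running time is polynomial, and by the previous subsection fewer than $qT$ candidates remain.

We show that the transmitted codeword $x$ is found. For large $C_1$ we have $T\eps'>C_0\ln(1+T)+1$. By Theorem~\ref{thm:inner}, each window then lists fewer than $T$ labels. Hence $|Z_i|\le T(qn/W+1)\le\gamma_{\mathrm{out}}\nout$.

Take $i$ from Lemma~\ref{lem:edge}, and apply the first round of discarding from Lemma~\ref{lem:concat} to $x$. Let $M_y$ be the number of remaining matches in the window $y$, and let $x_y$ be the substring of $x$ that they span. Then
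\[
\sum_y\big(M_y-z_i|x_y|-\beta_iW\big)\ge\frac{\eps n}{2q}-2\eta n .
\]
Call a window \emph{good} if it is matched to a block whose label it lists. The other windows contribute at most $\eps'(qn+W)\le\eps n/(4q)$ to the sum. Since $\eta\le\eps/(16q)$, the good windows contain at least $\eps n/(8q)$ matches. These belong to at least $\eps\nout/(8q)$ different blocks, whose labels appear in $Z_i$ in the correct order. So $Z_i$ is obtained from the outer codeword by at most $\delta_{\mathrm{out}}\nout$ deletions and $\gamma_{\mathrm{out}}\nout$ insertions, and the outer decoder returns it. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:two}}

The impossibility for $\gamma>1/2$ is the case $q=L=2$, $\delta=0$ of Theorem~\ref{thm:lower}, which is proved in Section~\ref{sec:lower}.

For the construction, let $R$ be even and use the Bukh--Ma words $B_j=(1^{P_j/2}2^{P_j/2})^\infty$, $j\in[K]$, where we may assume $K\ge3$. We claim that for $j_1<j_2<j_3$ and $y\in[2]^W$,
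\begin{equation}\label{eq:three}
\sum_{m=1}^3\val_{1/2}(B_{j_m},y)\le(1+60/R)\,W .
\end{equation}
Use the random position and the blocks of Section~\ref{sec:inner}. Let $\alpha$ be the letter at that position. Let $c_1$ and $c_2$ be majority letters of its blocks of levels $j_1$ and $j_2$. We apply Lemma~\ref{lem:step} to $B_{j_m}$ in each level-$(j_m-1)$ block. Each of the three bounds below holds up to an additive $20/R$.

For $m=1,2$, give both letters the price $\frac12$. This bounds $\val_{1/2}(B_{j_m},y)/W$ by $\frac12\Pr[\alpha=c_m]$.

For $m=3$, note that $c_1$ and $c_2$ are constant on each level-$(j_3-1)$ block. If $c_1=c_2$, give this letter the price $1$ and the other letter the price $0$. Otherwise give both letters the price $\frac12$. This bounds $\val_{1/2}(B_{j_3},y)/W$ by $\Pr[c_1=c_2\ne\alpha]+\frac12\Pr[c_1\ne c_2]$.

The three bounds sum to $1$, because for all $\alpha,c_1,c_2\in[2]$,
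\[
\tfrac12\mathbf 1[\alpha=c_1]+\tfrac12\mathbf 1[\alpha=c_2]+\mathbf 1[c_1=c_2\ne\alpha]+\tfrac12\mathbf 1[c_1\ne c_2]=1 .
\]
This proves \eqref{eq:three}. Values are nonnegative, so the bound also holds for fewer than three labels.

Now concatenate with the code of Theorem~\ref{thm:HS}. If $v$ is a supersequence of three codewords, Lemma~\ref{lem:concat} gives
\[
\tfrac32n\le(1+60/R)(|v|+\eta n)+9\eta n .
\]
For any $\gamma<1/2$, taking $\eta$ small and $R$ large forces $|v|>(1+\gamma)n$.\qed

\section{Proof of Theorem~\ref{thm:lower}: Limits of Short Lists}\label{sec:lower}

Fix $s\ge2$ and $\ell\ge1$, and put
\[
T=s\ell+1,\qquad\kappa=\frac{T}{\ell+1}=1+(s-1)\frac{\ell}{\ell+1}.
\]
For a distribution $\nu$ on $[s]^k$, let $g_k(\nu)$ be $1/k$ times the expected length of a shortest common supersequence of $T$ independent samples from $\nu$. This length is always at most $sk$. For a distribution $\mu$ on infinite words, $g_k(\mu)$ refers to the law of the first $k$ letters.

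\subsection{Sharing the Gain of Majority Merge}

\begin{lemma}\label{lem:ergodic}
If $\mu$ is a stationary ergodic distribution on $[s]^{\mathbb N}$, then $\lim_{k\to\infty}g_k(\mu)\le\kappa$.
\end{lemma}

\begin{proof}
Draw $X_1,\dots,X_T$ independently from $\mu$. For $b\in\mathbb Z_{\ge0}^T$, let $S(b)$ be the length of a shortest common supersequence of their prefixes of lengths $b_1,\dots,b_T$. Write $|b|=\sum_tb_t$.

By Kingman's subadditive ergodic theorem \cite{Kin68}, $S(nb)/n$ converges almost surely and in mean as $n\to\infty$. Shifting one word $X_t$ by one position changes $S(nb)$ by at most $1$, so it does not change the limit. By ergodicity and Fubini's theorem, the limit is almost surely a constant $\varphi(b)$. Since $\varphi(b)=\lim\E S(nb)/n$, the function $\varphi$ is symmetric, subadditive and homogeneous. We must show that $\varphi(1,\dots,1)\le\kappa$.

Fix an integer $M>T$ and run majority merge for $Mn$ steps. In each step, at least $\ell+1$ of the $s\ell+1$ words need the same next letter, and these words advance. Divide the progress of each word by $n$ and round down. This gives $b\in\{0,\dots,M\}^T$ with
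\[
|b|\ge(\ell+1)M-T\qquad\text{and}\qquad S(nb)\le Mn .
\]
Some such $b$ occurs for infinitely many $n$, and so $\varphi(b)\le M$. The $T$ cyclic rotations of $b$ sum to $(|b|,\dots,|b|)$. Hence
\[
\varphi(1,\dots,1)\le\frac{T\varphi(b)}{|b|}\le\frac{TM}{(\ell+1)M-T}.
\]
Let $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem:types}
Let $\rho>0$. Consider a sequence of multisets $\mathcal D$ of words in $[s]^m$, with $m\to\infty$ and $|\mathcal D|\ge2^{\rho m}$. For every $\eta_0>0$, infinitely many of them have a sub-multiset of size at least $2^{\rho m/2}$ in which any $T$ words have a common supersequence of length at most $(\kappa+\eta_0)m$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small, with $1/\eta$ an integer. Read all words cyclically. Pass to a subsequence along which a uniform word of $\mathcal D$, read from a uniform position, converges in law to a distribution $\mu$. This limit is stationary. By Lemma~\ref{lem:ergodic} and bounded convergence, there is $k$ such that the average of $g_k$ over the ergodic components of $\mu$ is at most $\kappa+\eta$.

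For a word $x$ and a position $u$, let $\nu(x,u)$ be the law of the length-$k$ substring of $x$ starting at $u+o$, where $o$ is uniform in $\{0,\dots,N-1\}$. By Birkhoff's theorem, for $x\sim\mu$ the law $\nu(x,1)$ converges almost surely, as $N\to\infty$, to the $k$-letter marginal of the ergodic component of $x$. Hence $\E_{x\sim\mu}g_k(\nu(x,1))\le\kappa+2\eta$ for all large $N$. Fix such an $N$ for which $N_0=\eta N$ is an integer and $(N_0+1)^{s^k}\le2^{\rho N_0/4}$.

Let $G(x)=\frac1m\sum_{u=1}^mg_k(\nu(x,u))$. Each summand depends on only $N+k-1$ consecutive letters. So for large $m$ the average of $G$ over $\mathcal D$ is at most $\kappa+3\eta$. By Markov's inequality, a fraction at least $\eta/(\kappa+4\eta)$ of $\mathcal D$ has $G(x)\le\kappa+4\eta$.

Cut $[m]$ into intervals of length $N_0$, the last one possibly shorter. The \emph{type} of $x$ records, for each interval, how often each word of $[s]^k$ starts there. There are at most $2^{\rho(m+N_0)/4}$ types. So for large $m$, at least $2^{\rho m/2}$ members of $\mathcal D$ with $G\le\kappa+4\eta$ share one type. For any two of them, $x$ and $x'$, the laws $\nu(x,u)$ and $\nu(x',u)$ are within total variation distance $2\eta$ for every $u$.

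Take $x_1,\dots,x_T$ among these words. Choose $o_1,\dots,o_T\in\{0,\dots,N-1\}$ and $u_0\in[k]$ uniformly and independently. For each $u\in[m]$ with $u\equiv u_0\pmod k$, take a shortest common supersequence of the length-$k$ substrings of the $x_t$ starting at $u+o_t$. Concatenate these supersequences in order. The result contains each $x_t$ except for a prefix of fewer than $N+k$ letters, and we put these prefixes in front.

For fixed $u$, the $T$ substrings are independent with laws $\nu(x_t,u)$. The expected length of the result is therefore at most
\[
m\big(G(x_1)+2\eta sT\big)+T(N+k).
\]
For small $\eta$ and large $m$ this is at most $(\kappa+\eta_0)m$.
\end{proof}

\subsection{Adding Deletions}

We combine Lemma~\ref{lem:types} with the time-sharing adversary of \cite{GHS}. Write
\[
1-\delta=(1-\lambda)\frac iq+\lambda\frac{i+1}q,\qquad i\in[q-1],\quad\lambda\in(0,1].
\]
Split each codeword into two parts, of lengths $n_i=\lfloor(1-\lambda)n\rfloor$ and $n_{i+1}=n-n_i$. For $s\in\{i,i+1\}$, keep exactly $m_s=\lceil sn_s/q\rceil$ symbols of the part of length $n_s$, all among its $s$ most frequent letters. This uses at most $\delta n$ deletions, and
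\[
\sum_s(s-1)m_s=\gamma_q(\delta)n+O_q(1).
\]
A constant fraction of the codewords keep the same two sets of letters. We restrict to those codewords.

A part with $s=1$ or $n_s=0$ is now the same in all codewords. To each other part in turn, apply Lemma~\ref{lem:types} with $\ell=\lceil L/s\rceil\le\lceil L/2\rceil$, so that $T\ge L+1$. Exponentially many codewords survive. Thus, for every $\eta_0>0$ and infinitely many $n$, some $L+1$ codewords can be turned into one string with at most $\delta n$ deletions and at most
\[
\Big(\frac{\lceil L/2\rceil}{\lceil L/2\rceil+1}\,\gamma_q(\delta)+\eta_0+o(1)\Big)n
\]
insertions each. This proves the first claim of Theorem~\ref{thm:lower}.

For the second claim, note that $\gamma_q$ is $2q$-Lipschitz and that $\lceil L/2\rceil+1\le(L+3)/2$. The first claim gives
\[
(1-\eps)\gamma^*\le\Big(1-\frac2{L+3}\Big)(\gamma^*+2q\eps).
\]
Since $\gamma^*\le q$, it follows that $2\gamma^*/(L+3)\le3q\eps$.\qed

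\end{document}
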